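\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{assu}[prop]{Assumption}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sqe}{\sqrt{e}}
\newcommand{\sqb}{\sqrt{e}_{\mathrm{bl}}}
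\newcommand{\gys}[1]{\sqrt{0}^{\,!}_{#1}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\virtloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\newcommand{\redd}{\mathrm{red}}
\newcommand{\bsig}{\sigma_\bullet}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\im}{im}

\title[Localizing DT4 virtual cycles by moving the cone]{Localizing DT4 virtual cycles by moving the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem-Park proved that an isotropic cosection localizes the Oh-Thomas virtual cycle to its zero locus. We give a shorter proof. Translating the intrinsic normal cone by larger and larger multiples of the cosection produces a canonical isotropic limit cycle, which already lies over the zero locus. We apply to it a square root Gysin map, defined by a single formula in the ordinary Edidin-Graham class. No theory of localized square root Euler classes is needed. The resulting class is independent of choices, is deformation invariant, and equals the class of Kiem-Park.
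\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Main results}
Sheaves on a smooth projective variety are counted by integrating over a virtual cycle of their moduli space $X$. For a Calabi-Yau 4-fold, $X$ has a symmetric obstruction theory with three terms, and its virtual cycle $[X]\virt$ was constructed by Oh-Thomas in \cite{OT}. One of the few general tools for computing the resulting DT4 invariants is the following analogue of the cosection localization of Kiem-Li \cite{KL}.

\begin{theo}[{Kiem-Park \cite[Theorem 8.2, Lemmas 8.4 and 8.5]{KP}}]\label{main}
Let $X$ be a quasi-projective Deligne-Mumford stack with an oriented symmetric obstruction theory $\bbE^\bullet\to\bbL_X$, perfect of amplitude $[-2,0]$ and of even rank $2vd$, for which the intrinsic normal cone $\fC_X$ is isotropic. Let $\bsig:(\bbE^\bullet)^\vee\to\sO_X[-1]$ be an isotropic cosection, and let $X(\sigma)$ be the zero locus of $\sigma=h^1(\bsig):Ob_X\to\sO_X$. Then there is a class
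$$[X]\virtloc\in A_{vd}(X(\sigma))$$
which pushes forward to $[X]\virt$, depends on no auxiliary choice, and is deformation invariant.
\end{theo}

This paper gives a simpler proof of Theorem \ref{main} (cf.\ Theorem \ref{loc} and Lemma \ref{def}). We also check that our class is the one defined in \cite{KP} (cf.\ Theorem \ref{comp}). The class is constructed on a closed substack $Z\subset X(\sigma)$, which can be strictly smaller (cf.\ Example \ref{ex}). The reduced cycles and the K-theoretic variants in \cite{KP} are not discussed here.

\subsection{Key ideas}
A resolution $[B\to F\to B^\vee]$ of $\bbE^\bullet$ lifts $\fC_X$ to a cone $C$ in the quadric cone $Q=\{v^2=0\}$ of a special orthogonal bundle $F$. By definition $[X]\virt=\sqe(F,\tau)[C]$, where $\sqe(F,\tau)$ is the square root Euler class localized by the tautological section $\tau$. The cosection gives a second isotropic section $t$ of $F$.

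The proof in \cite{KP} keeps the cycle $[C]$ and refines the operator. It rebuilds $\sqe(F,s)$ by a blowup and compares the result with the Oh-Thomas class. It then iterates the construction to get a class $\sqe(F,s;t)$ localized by two sections. Both operators must be shown to be well defined, bivariant and compatible with isotropic reduction. Finally one shows that $\tau$ and $t$ are independent away from $X(\sigma)$, and that the choice of $t$ does not matter.

We keep the operator and move the cycle. Consider
\begin{equation}\label{i1}
C^\sigma=\lim_{\lambda\to\infty}(C+\lambda t).
\end{equation}
By the cone reduction lemma of \cite{KL}, every local section $a$ of $Ob_X$ is orthogonal to every point $c$ of $C$. Taking $a=t$ gives $(c+\lambda t)^2=0$, so the family stays in $Q$. Away from $X(\sigma)$ we can choose $a$ with $a\cdot t=1$. Then $a\cdot(c+\lambda t)=\lambda$, so there the family escapes to infinity. Thus $[C]$ is rationally equivalent \emph{inside $Q$} to the cycle $[C^\sigma]$, which lies over $X(\sigma)$. The limit can be taken on the cone stack, where it involves no choice.

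All that is still needed is a homomorphism $A_*(Q)\to A_*(X)$ which sends $[C]$ to $[X]\virt$ and is compatible with base change. It is given by
\begin{equation}\label{i2}
\gys{F}(\xi)=\pi_*\big(\sqe(G)\,\bar\xi\,\big).
\end{equation}
Here $\bar\xi$ is any extension of $\xi$ to the projective closure $\pi:\oQ\to X$, and $\sqe(G)$ is the ordinary Edidin-Graham class of an explicit extension $G$ of $F|_Q$ (cf.\ Definition \ref{gysin}). Compatibility with base change can be read off from \eqref{i2}, and we set $[X]\virtloc=\gys{F}[C^\sigma]$.

Both steps have precedents. The limit \eqref{i1} is a form of MacPherson's graph construction \cite[Remark 5.1.1]{Ful}, and limits of translated conic cycles are familiar from characteristic cycles \cite{Gin}. For two-term obstruction theories, cosection localization is related to Oh-Thomas classes in \cite{KORT, KP2}. Formula \eqref{i2} imitates \cite[Proposition 3.3]{Ful}. The bundle $G$ and the isometry in Lemma \ref{G} appear in Kool-Oh-Rennemo-Thomas \cite[\S6.1]{KORT}, where they compute the index of a homogeneous isotropic section on $\CC^n$. Here we use them over any base, as a definition. Square root Gysin maps were introduced in \cite{OT} and extended to cone stacks in \cite{Park, BKP}, by means of localized Euler classes. Jouanolou's trick, which we use to compare resolutions, is also used in DT4 theory in \cite{BKLT}. A differential geometric counterpart of Theorem \ref{main} in homology is due to Savvas \cite{Sav}.

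\subsection{The layout}
In \S\ref{S2}, we state what we need about the Edidin-Graham class. In \S\ref{S3}, we study the map \eqref{i2}. In \S\ref{S4}, we transfer it to cone stacks and prove cone reduction. Theorem \ref{main} is proved in \S\ref{S5}, and \S\ref{S6} contains the comparison with \cite{KP}. From \cite{KP} we use only definitions.

\subsection{Convention and notation}
We work over $\CC$. Deligne-Mumford stacks are assumed quasi-projective in the sense of \cite{KrDM}, so they are quotient stacks with quasi-projective coarse moduli spaces. We write $A_*$ for the Chow groups of \cite{Kr} with $\QQ$-coefficients. If $X$ is a scheme, $\ZZ[1/2]$ suffices throughout. A cycle whose support lies in a closed substack is regarded as a cycle on that substack. A vertical bar denotes base change.

We use freely the excision sequence and the fact that projective pushforwards, flat pullbacks, Chern classes and refined Gysin maps commute with one another (cf.\ \cite[Chapters 1--6]{Ful}, \cite[Theorem 2.1.12]{Kr}). Numbered references to \cite{KP, KORT, OT} follow the arXiv versions.

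\section{Special orthogonal bundles}\label{S2}

In this section, we fix our sign conventions and recall the Edidin-Graham class.

An \emph{$SO(2n)$-bundle} on $X$ is a vector bundle $F$ of rank $2n$ with a nondegenerate symmetric form $v\cdot w$ and an orientation \cite[\S2]{OT}. We identify $F$ with $F^\vee$ by the form. The orientation attaches a sign to each maximal isotropic subspace of a fiber. For $n=0$ it is just a sign.

Orthogonal direct sums are oriented so that signs multiply. If $K\subset F$ is an isotropic subbundle, the \emph{reduction} $K^\perp/K$ is oriented so that $\Lambda/K$ has the same sign as $\Lambda$, for each maximal isotropic $\Lambda\supset K$. Hence for isotropic $K\subset K'$, reducing by $K$ and then by $K'/K$ is the same as reducing by $K'$.

\begin{theo}[{\cite{EG}, cf.\ \cite[\S3.1]{OT}}]\label{EG}
Every $SO(2n)$-bundle $F$ on $X$ has a characteristic class $\sqe(F)\in A^n(X)$, compatible with pullback of bundles. It acts on Chow groups and commutes with projective pushforwards, flat pullbacks, Chern classes and refined Gysin maps. For $n=0$ it is the sign of $F$. For any isotropic subbundle $K$, with top Chern class $e(K)$,
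\begin{equation}\label{red}
\sqe(F)=e(K)\,\sqe(K^\perp/K).
\end{equation}
\end{theo}

The references treat schemes. As for any characteristic class, one passes to a quotient stack $X$ by replacing it with an open subscheme of a vector bundle over $X$ whose complement has large codimension \cite{EG2}.

\section{Square root Gysin map}\label{S3}

In this section, we define the map \eqref{i2}, prove its two basic properties, and show that it computes the Oh-Thomas class of a cone.

\subsection{Construction}
Let $F$ be an $SO(2n)$-bundle on $X$. Let $Q=\{v^2=0\}\subset F$, and let $\tau$ be the tautological section of $F|_Q$. Let $H=\sO_X\epsilon\oplus\sO_X\epsilon'$ be the hyperbolic plane with $\epsilon^2=\epsilon'^2=0$ and $\epsilon\cdot\epsilon'=1$, oriented so that $\langle\epsilon\rangle$ is positive. Let
$$\pi:\oQ\lra X$$
parametrize the isotropic lines in $F\oplus\sO_X\epsilon\subset F\oplus H$. The map $v\mapsto\langle v+\epsilon\rangle$ identifies $Q$ with an open substack of $\oQ$, whose complement consists of the lines contained in $F$. Let $L$ be the tautological line bundle on $\oQ$. Taking orthogonal complements in $F\oplus H$, we obtain an $SO(2n)$-bundle
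$$G=L^\perp/L$$
on $\oQ$. Since $\epsilon\in L^\perp$, the class of $-\epsilon$ is an isotropic section $s$ of $G$.

\begin{lemm}[{cf.\ \cite[\S6.1]{KORT}}]\label{G}
The section $s$ has no zeros on $\oQ- Q$. Moreover $(G,s)|_Q\cong(F|_Q,\tau)$ as $SO(2n)$-bundles with sections.
\end{lemm}
\begin{proof}
A line in $F$ does not contain $\epsilon$, which gives the first claim. On $Q$ we have $L=\langle\tau+\epsilon\rangle$. The map $w\mapsto w-(w\cdot\tau)\epsilon'$ sends $F|_Q$ into $L^\perp$ and preserves the form, so it induces an isometry $F|_Q\cong G|_Q$. It sends $\tau$ to $\tau\equiv-\epsilon \pmod L$. It preserves the orientation along the zero section, hence on all of the cone $Q$.
\end{proof}

On $\oQ-Q$, the section $s$ spans a trivial isotropic line subbundle, so $\sqe(G)$ vanishes there by \eqref{red}. In view of the excision sequence
$$A_*(\oQ-Q)\lra A_*(\oQ)\lra A_*(Q)\lra0,$$
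the following is well defined.

\begin{defi}\label{gysin}
The \emph{square root Gysin map} of $F$ is
$$\gys{F}:A_*(Q)\lra A_{*-n}(X),\qquad \gys{F}(\xi)=\pi_*\big(\sqe(G)\,\bar\xi\,\big),$$
where $\bar\xi\in A_*(\oQ)$ is any class restricting to $\xi$. For $T\to X$, the same symbol denotes the map $A_*(Q|_T)\to A_{*-n}(T)$ of $F|_T$.
\end{defi}

\begin{lemm}\label{bc}
The maps $\gys{F}$ commute with projective pushforwards, flat pullbacks and refined Gysin maps in the base $T$.
\end{lemm}
\begin{proof}
Each of these operations takes an extension of $\xi$ to an extension of the image of $\xi$, and commutes with $\sqe(G)$ and $\pi_*$.
\end{proof}

\begin{lemm}\label{reduce}
Let $K\subset F$ be an isotropic subbundle. Let $F_1=K^\perp/K$, with quadric cone $Q_1$, and let $r:Q\cap K^\perp\to Q_1$ be the projection. Then
$$\gys{F}(r^*\xi)=\gys{F_1}(\xi)\qquad\text{for all }\xi\in A_*(Q_1).$$
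\end{lemm}
\begin{proof}
A subscript $1$ marks the objects attached to $F_1$. On $\oQ_1$, let $\hL\subset K^\perp\oplus\sO\epsilon$ be the preimage of $L_1\subset F_1\oplus\sO\epsilon$. It is an isotropic subbundle of $F\oplus H$ with reduction $G_1$. The bundle $\PP(\hL)$ of lines in $\hL$ has two projective morphisms
$$\oQ\xleftarrow{\ f\ }\PP(\hL)\xrightarrow{\ g\ }\oQ_1 .$$
A line $\langle v+\epsilon\rangle$ lies in $\hL$ exactly when $v\in K^\perp$ and $L_1=\langle r(v)+\epsilon\rangle$. So $f$ identifies $f^{-1}(Q)$ with $Q\cap K^\perp$, and $g$ restricts to $r$ there. Hence $f_*g^*\bar\xi$ extends $r^*\xi$.

On $\PP(\hL)$, the isotropic subbundle $\hL/L\subset f^*G$ has reduction $g^*G_1$. By \eqref{red},
$$\gys{F}(r^*\xi)=\pi_{1*}\,g_*\Big(e(\hL/L)\,g^*\big(\sqe(G_1)\,\bar\xi\,\big)\Big).$$
With $k=\rank K$, we have $e(\hL/L)=\sum_{i=0}^k c_{k-i}(\hL)\,c_1(L^\vee)^i$. As $g$ is a $\PP^k$-bundle, \cite[Proposition 3.1(a)]{Ful} gives $g_*(e(\hL/L)\,g^*\eta)=\eta$ for every $\eta$. The lemma follows.
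\end{proof}

The zero section of $Q_1$ is closed in $\oQ_1$, and $G_1$ restricts to $F_1$ on it. Taking for $\xi$ its fundamental class, we obtain
\begin{equation}\label{linear}
\gys{F}[K]=\sqe(K^\perp/K)[X].
\end{equation}

\subsection{Comparison with the Oh-Thomas construction}
For an isotropic section $s$ of an $SO(2n)$-bundle $G$ on $Y$, Oh-Thomas \cite[\S3.2]{OT} define a map $\sqe(G,s):A_*(Y)\to A_{*-n}(s^{-1}(0))$. We need only two facts about it.
\begin{enumerate}
\item[(a)] Its pushforward to $Y$ is $\sqe(G)$.
\item[(b)] It factors through restriction to any open neighborhood $U$ of $s^{-1}(0)$, that is, $\sqe(G,s)\xi=\sqe(G|_U,s|_U)(\xi|_U)$.
\end{enumerate}
Fact (a) is the first theorem in the introduction of \cite{OT}. Fact (b) holds because each step of the definition (passing to a flag bundle, specializing to a normal cone, applying the Gysin map of \cite{KL}) commutes with open restriction.

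\begin{prop}\label{OT}
For a closed subcone $C\subset Q$, we have $\sqe(F|_C,\tau)[C]=\gys{F}[C]$ in $A_*(X)$.
\end{prop}
\begin{proof}
Let $\overline C$ be the closure of $C$ in $\oQ$. By Lemma \ref{G}, the zero locus of $s|_{\overline C}$ is the zero section of $C$, which $\pi$ embeds in $X$. Using (a), and then (b) and Lemma \ref{G}, we get
\[\pi_*\big(\sqe(G)[\overline C]\big)=\sqe(G|_{\overline C},s)[\overline C]=\sqe(F|_C,\tau)[C].\qedhere\]
\end{proof}

\section{Symmetric obstruction theories}\label{S4}

In this section, we express the virtual cycle in terms of cone stacks and prove the cone reduction lemma. To include families, we fix a morphism $X\to S$ to a smooth connected scheme. The absolute case is $S=\spec\CC$.

Let $\phi:\bbE^\bullet\to\bbL_{X/S}$ be an obstruction theory, so $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective. We assume that $\bbE^\bullet$ is perfect of amplitude $[-2,0]$ and of even rank $2vd$, and put $\bbE_\bullet=(\bbE^\bullet)^\vee$. We assume that it is \emph{symmetric} and \emph{oriented}. This means that we are given an isomorphism $\theta:\bbE^\bullet\to\bbE_\bullet[2]$ with $\theta^\vee[2]=\theta$, and a trivialization of $\det\bbE_\bullet$ whose square is the one induced by $\theta$.

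\subsection{Symmetric resolutions}
A \emph{self-dual complex} is a complex of vector bundles
$$E=[B\xrightarrow{\ d\ }F\xrightarrow{\ d^\vee\ }B^\vee]$$
in degrees $0,1,2$, with $F$ an orthogonal bundle. A chain map $f=(f_0,f_1,f_2)$ between such complexes has an adjoint $f^\dagger=(f_2^\vee,f_1^\vee,f_0^\vee)$. A \emph{symmetric resolution} is a self-dual complex $E$ with an isomorphism $E\cong\bbE_\bullet$ in the derived category which carries the self-duality of $E$ to $\theta$.

The definition of the virtual cycle starts from the facts that symmetric resolutions exist and that the orientation of $\bbE_\bullet$ orients $F$ \cite[Propositions 4.1 and 4.2]{OT}. One uses $\det\bbE_\bullet\cong\det(B\oplus B^\vee)\otimes(\det F)^{-1}$, with $B$ positive in $B\oplus B^\vee$.

If $A=[K\to F'\to K^\vee]$ is an acyclic self-dual complex, then $K$ is maximal isotropic in $F'$, and $E\oplus A$ is another symmetric resolution. We call it a \emph{stabilization} of $E$. By the above rule, $F\oplus F'$ has the direct sum orientation with $K$ positive in $F'$. So its reduction by $K$ is the oriented bundle $F$.

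\begin{lemm}\label{stable}
Let $T\to X$ be a morphism such that the coarse moduli space of $T$ is affine. Then any two symmetric resolutions $E_1,E_2$ of $\bbE_\bullet|_T$ have stabilizations which are isomorphic as symmetric resolutions.
\end{lemm}
\begin{proof}
Coherent sheaves on $T$ have no higher cohomology. So morphisms in the derived category between bounded complexes of vector bundles are chain maps up to homotopy. Write $E_1=[B\to F\to B^\vee]$, and represent $E_1\cong\bbE_\bullet|_T\cong E_2$ by a chain map $f$. Compatibility with $\theta$ says that $1-f^\dagger f$ is null-homotopic. Averaging a homotopy with its adjoint, we find $h:F\to B$ such that
$$1-f^\dagger f=(hd,\ \ dh+h^\vee d^\vee,\ \ d^\vee h^\vee).$$
Let $A_2=[B\to B\oplus B^\vee\to B^\vee]$ be the split acyclic complex, with the hyperbolic form on its middle term. The chain map
$$g=\big(hd,\ (h,d^\vee),\ 1\big):E_1\lra A_2$$
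satisfies $g^\dagger g=1-f^\dagger f$. Hence $\Phi=(f,g):E_1\to E_2\oplus A_2$ satisfies $\Phi^\dagger\Phi=1$. This gives an orthogonal decomposition $E_2\oplus A_2\cong E_1\oplus A_1$ with $A_1=\ker\Phi^\dagger$. The complex $A_1$ is acyclic because $\Phi$ is a quasi-isomorphism. The decomposition respects the identifications with $\bbE_\bullet|_T$ because the first component of $\Phi$ is $f$.
\end{proof}

\subsection{The virtual cycle}
Let $\fN=h^1/h^0(\bbE_\bullet)$ be the abelian cone stack of $\bbE^\bullet$ \cite[\S2]{BF}. In a symmetric resolution,
$$\fN=[N/B],\qquad N=\{v\in F : d^\vee v=0\}.$$
The function $v^2$ on $N$ is $B$-invariant, so it cuts out a closed substack $\fQ=[(N\cap Q)/B]$ of $\fN$. Note that $vd=\rank B-\frac12\rank F$. For $T\to X$, we define
\begin{equation}\label{gysE}
\gys{\bbE}:A_*(\fQ|_T)\lra A_{*+vd}(T)
\end{equation}
by pulling back to $(N\cap Q)|_T$, pushing forward to $Q|_T$ and applying $\gys{F}$. Lemma \ref{bc} then holds for $\gys{\bbE}$ as well.

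\begin{coro}\label{indep}
The substack $\fQ$ and the maps \eqref{gysE} do not depend on the resolution.
\end{coro}
\begin{proof}
By \cite[Lemme 1.5]{Jou}, the coarse moduli space of $T$ carries an affine bundle with affine total space. Its pullback $T'\to T$ has affine coarse moduli space, is faithfully flat, and induces an isomorphism of Chow groups \cite[Corollary 2.5.7]{Kr}. By Lemma \ref{bc}, we may replace $T$ by $T'$.

By Lemma \ref{stable}, it now suffices to compare $E$ with a stabilization $E\oplus[K\to F'\to K^\vee]$. This replaces $N$ by $N\times_TK\subset K^\perp$. The map from $N\times_TK$ to $\fN|_T$ factors through the projection to $N$, which preserves $v^2$. So $\fQ$ is unchanged, and \eqref{gysE} is unchanged by Lemma \ref{reduce}.
\end{proof}

By \cite{BF}, $\phi$ embeds the intrinsic normal cone $\fC=\fC_{X/S}$ in $\fN$ as a closed subcone stack of pure dimension $\dim S$. Let $C\subset N$ be its preimage. We say that $\fC$ is \emph{isotropic} if $\fC\subset\fQ$. In that case the virtual cycle is defined to be $\sqe(F|_C,\tau)[C]$, and Proposition \ref{OT} gives
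\begin{equation}\label{vir}
[X/S]\virt=\gys{\bbE}[\fC]\ \in A_{vd+\dim S}(X).
\end{equation}
In \cite{KP} the virtual cycle is defined by a blowup formula instead. We check in \S\ref{S6} that this also gives \eqref{vir}.

\subsection{Cone reduction}
Let $Ob_{X/S}=h^1(\bbE_\bullet)=\ker d^\vee/\im d$. A local section $a$ of $Ob_{X/S}$ defines a linear function $v\mapsto a\cdot v$ on $\fN$. Let
$$\kappa:Ob_{X/S}\cong h^{-1}(\bbE^\bullet)\lra h^{-1}(\bbL_{X/S})\lra\Omega_S|_X$$
be induced by $\theta$, $\phi$ and the Kodaira-Spencer map. It is zero when $S$ is a point. The next lemma is a relative form of the cone reduction lemma of Kiem-Li \cite[Proposition 4.3]{KL}. We prove it, following their idea of restricting to curves.

\begin{lemm}\label{cone}
If $\kappa(a)=0$, then $a\cdot c=0$ for every $\CC$-point $c$ of $\fC$ over the domain of $a$.
\end{lemm}
\begin{proof}
Working \'etale locally, we embed $X$ with ideal $I$ in an affine scheme $M$ smooth over $S$. Then $C_{X/M}\to\fC$ is surjective, so we may take $c\in C_{X/M}$. Let $f\in I$ represent the image of $a$ in
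$$h^{-1}(\bbL_{X/S})=\ker\big(I/I^2\to\Omega_{M/S}|_X\big).$$
The function $v\mapsto a\cdot v$ pulls back to the linear function $f \bmod I^2$ on $C_{X/M}$. Up to sign, $\kappa(a)$ is $df|_X\in\Omega_S|_X\subset\Omega_M|_X$. Hence $df\in I\Omega_M$.

The cone $C_{X/M}$ is the Cartier divisor $u=0$ in the deformation space $M^\circ=\spec\sO_M[u,u^{-1}I]$, and our linear function is the restriction of $f/u$. Choose an arc $\gamma:\spec\CC[[z]]\to M^\circ$ centered at $c$ with $\gamma^*u\neq0$. Let $m\ge1$ be the order of $\gamma^*u$. Since $I\sO_{M^\circ}\subset(u)$, both $\gamma^*f$ and its derivative in $z$ have order at least $m$. So $\gamma^*f$ has order at least $m+1$, and $f/u$ vanishes at $c$.
\end{proof}

\section{Localization by moving the cone}\label{S5}

In this section, we prove Theorem \ref{main}.

Let $\bsig:\bbE_\bullet\to\sO_X[-1]$ be a cosection. By $\theta$, its dual is a morphism $\sO_X[-1]\to\bbE_\bullet$. This gives a section of $Ob_{X/S}$ and a section $X\to\fN$, both denoted by $t$. Locally on $X$, $\bsig$ is a chain map $F\to\sO_X$, and it is the pairing with a lift of $t$ to $\ker d^\vee$. Therefore $h^1(\bsig)(a)=t\cdot a$, and the square $\bsig\circ\theta\circ\bsig^\vee$ of the cosection is $t^2$.

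\begin{assu}\label{assu}
The morphism $X\to S$ has an oriented symmetric obstruction theory as in \S\ref{S4}, the cone $\fC$ is isotropic, and $\bsig$ is a cosection with $t^2=0$ and $\kappa(t)=0$.
\end{assu}

Let $X(\sigma)\subset X$ be the closed substack with ideal $t\cdot\ker\kappa$. When $S$ is a point, this is the setting of Theorem \ref{main}. For general $S$, it is the setting of the deformation invariance statement \cite[Lemma 8.5]{KP}. There $\sigma$ is defined on a quotient $Ob_X$ of $\ker\kappa$, so its image is the same ideal.

Since $\fN$ is an abelian cone stack, $(v,\lambda)\mapsto(v+\lambda t,\lambda)$ is an automorphism of $\fN\times\bbA^1$ over $X\times\bbA^1$. Let
$$\fM\subset\fN\times\PP^1$$
be the scheme-theoretic closure of the image of $\fC\times\bbA^1$. It is flat over $\PP^1$ and of pure dimension $\dim S+1$. Its fiber over $0$ is $\fC$. We put
$$\fC^\sigma=\fM|_{\lambda=\infty}\subset\fN,\qquad Z=t^{-1}(\fC)_\redd\subset X.$$

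\begin{prop}\label{move}
Under Assumption \ref{assu}, we have
\begin{enumerate}
\item $\fM_\redd\subset\fQ\times\PP^1$;
\item $\fC^\sigma_\redd\subset\fQ|_Z$;
\item $Z\subset X(\sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For a $\CC$-point $c$ of $\fC$, Lemma \ref{cone} gives $t\cdot c=0$. Hence
$$(c+\lambda t)^2=c^2+2\lambda\,t\cdot c+\lambda^2t^2=0.$$
These points are dense in $\fM$.

(2) On the chart of $\PP^1$ with coordinate $\mu=1/\lambda$, consider the morphism $\fN\times\bbA^1\to\fN$ given by $(v,\mu)\mapsto t-\mu v$. For $\mu\ne0$ it sends $c+\lambda t$ to $-\mu c\in\fC$. As $\fC$ is closed, it also sends the points of $\fM$ with $\mu=0$ into $\fC$. So if $\fC^\sigma$ has a point over $x$, then $t(x)\in\fC$. Together with (1), this proves (2).

(3) If $t(x)\in\fC$, then Lemma \ref{cone} shows that $t\cdot a$ vanishes at $x$ for every local section $a$ of $\ker\kappa$.
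\end{proof}

\begin{theo}\label{loc}
Under Assumption \ref{assu}, the class
\begin{equation}\label{defloc}
[X/S]\virtloc:=\gys{\bbE}[\fC^\sigma]\ \in A_{vd+\dim S}(Z)
\end{equation}
depends only on $\phi$, $\theta$, the orientation and $\bsig$. Its pushforward to $X$ is $[X/S]\virt$. Its pushforward to $X(\sigma)$, denoted by the same symbol, is deformation invariant as stated in Lemma \ref{def}.
\end{theo}
\begin{proof}
The definition makes sense by Proposition \ref{move} (2). The construction of $\fC^\sigma$ involves no choice, and neither does $\gys{\bbE}$ by Corollary \ref{indep}.

The fibers of $\fM$ over $0$ and $\infty$ are rationally equivalent on $\fM$. By Proposition \ref{move} (1), we can push this equivalence forward along $\fQ\times\PP^1\to\fQ$, which gives $[\fC^\sigma]=[\fC]$ in $A_*(\fQ)$. If $\imath:Z\to X$ is the inclusion, then Lemma \ref{bc} and \eqref{vir} give
$$\imath_*[X/S]\virtloc=\gys{\bbE}[\fC]=[X/S]\virt.$$
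The last assertion is proved below.
\end{proof}

When $S$ is a point we write $[X]\virtloc$. In general, let $\imath_p:\{p\}\to S$ be a closed point and let $X_p$ be the fiber. The obstruction theory and the cosection restrict to $X_p$, and $\fC_{X_p}$ is a closed substack of $\fC|_p$. So Assumption \ref{assu} holds for $X_p$. Local sections of $Ob_{X/S}$ restrict to local sections of $Ob_{X_p}$, so the zero locus of the cosection of $X_p$ is contained in $X_p(\sigma):=X(\sigma)|_p$.

\begin{lemm}\label{def}
We have $\imath_p^![X/S]\virtloc=[X_p]\virtloc$ in $A_{vd}(X_p(\sigma))$.
\end{lemm}
\begin{proof}
We use Vistoli's rational equivalence
\begin{equation}\label{vistoli}
\imath_p^![\fC]=[\fC_{X_p}]\ \in A_0(\fC|_p),
\end{equation}
which is the usual source of deformation invariance for virtual cycles (cf.\ \cite{Vis}, \cite[proof of Proposition 7.2]{BF}, \cite{KrCan}).

Let $\fM_p\subset\fM|_p$ be the family built from $X_p$, with fiber $\fC^\sigma_{X_p}$ over $\infty$. Over $\bbA^1$, translation identifies $\fM$ with $\fC\times\bbA^1$ and $\fM_p$ with $\fC_{X_p}\times\bbA^1$. By \eqref{vistoli}, the class
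$$\imath_p^![\fM]-[\fM_p]\in A_1(\fM|_p)$$
vanishes over $\bbA^1$. By excision it comes from the fiber over $\infty$. It is therefore killed by the Gysin map $\imath_\infty^!$ of $\infty\in\PP^1$, whose normal bundle is trivial. Since Gysin maps commute,
$$\imath_p^![\fC^\sigma]=\imath_p^!\imath_\infty^![\fM]=\imath_\infty^!\imath_p^![\fM]=\imath_\infty^![\fM_p]=[\fC^\sigma_{X_p}]\ \in A_0(\fC^\sigma|_p).$$
Push this forward to $\fQ|_{X_p(\sigma)}$ and apply $\gys{\bbE}$, which commutes with $\imath_p^!$ and with pushforwards by Lemma \ref{bc}.
\end{proof}

Theorem \ref{main} is now proved. We also obtain a vanishing criterion.

\begin{coro}
If the section $t$ does not meet $\fC_X$, then $[X]\virt=0$. In particular, this holds when $\sigma$ is surjective.
\end{coro}

\begin{exam}\label{ex}
Let $X\subset\bbA^2$ be the zero locus of the section $w=(x^2,xy,y^2)$ of $\Lambda=\sO^{\oplus3}$. Take $B=T_{\bbA^2}|_X$, $F=(\Lambda\oplus\Lambda^\vee)|_X$ and $d=(dw,0)$. Then $C_\redd=\{v_1v_3=v_2^2\}\subset\Lambda|_0$. The isotropic section $t=(0,1,0)$ of $\Lambda$ does not meet $C$, so $Z=\emptyset$. But $t(0)$ is in the linear span of $C_\redd$, so $X(\sigma)\ne\emptyset$ by Lemma \ref{cone}.
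\end{exam}

\section{Comparison with the Kiem-Park construction}\label{S6}

In this section, we show that \eqref{vir} and \eqref{defloc} agree with the blowup formulas of \cite{KP}. We first write those formulas out.

Let $V\subset Q$ be an integral closed subcone. If $V$ lies in the zero section, put $T_V=V$ and $K_V=0$. Otherwise put $T_V=\PP V$ and $K_V=\sO_{\PP V}(-1)$. In the second case, the total space of $K_V$ is the blowup of $V$ along its zero section, with exceptional divisor $T_V$. In both cases $\rho:T_V\to X$ is projective, and $K_V\subset F|_{T_V}$ is an isotropic subbundle which maps birationally onto $V$. Let $F_V=K_V^\perp/K_V$. By Lemma \ref{bc} and \eqref{linear},
\begin{equation}\label{c1}
\gys{F}[V]=\rho_*\big(\sqe(F_V)[T_V]\big).
\end{equation}

Next let $s$ be an isotropic section of an $SO(2n)$-bundle $F$ on an integral stack $T$, with zero locus $T_0$. Write $\sqb(F,s)[T]\in A_*(T_0)$ for the class in \cite[Definition 4.1]{KP}. If $s=0$, it is $\sqe(F)[T]$. Otherwise it is the pushforward of $\sqe(K^\perp/K)[D]$, where $D=\PP C_{T_0/T}$ is the exceptional divisor of the blowup along $T_0$, and $K=\sO_D(-1)\subset F|_D$.

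The normal cone $C_{T_0/T}$ is the flat limit of the graphs of $\lambda s$ as $\lambda\to\infty$ \cite[Remark 5.1.1]{Ful}, so it lies in $Q|_{T_0}$. It has pure dimension $\dim T$. Hence if $s\neq0$, none of its components lies in the zero section. Applying \eqref{c1} over $T_0$ to its components gives, in both cases,
\begin{equation}\label{c2}
\sqb(F,s)[T]=\gys{F}[C_{T_0/T}]\ \in A_*(T_0).
\end{equation}

Now suppose that Assumption \ref{assu} holds. Kiem-Park work in a symmetric resolution in which $t$ lifts to a global section of $\ker d^\vee$, again denoted by $t$. Write $[C]=\sum_V m_V[V]$, summing over the irreducible components of $C$. By Lemma \ref{cone}, $t$ is orthogonal to $K_V$, so it induces an isotropic section $t_V$ of $F_V$. Evaluated on the strict transforms of the components $V$, Definitions 4.1 and 6.1 of \cite{KP} give their virtual cycle and localized virtual cycle as
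\begin{align}
\sqb(F,\tau)[C]&=\sum_V m_V\,\rho_*\big(\sqe(F_V)[T_V]\big),\label{c3}\\
\sqe(F,\tau;t)[C]&=\sum_V m_V\,\rho_*\big(\sqb(F_V,t_V)[T_V]\big).\label{c4}
\end{align}

\begin{theo}\label{comp}
The class \eqref{c3} equals \eqref{vir}, and the class \eqref{c4} equals \eqref{defloc} in $A_*(X(\sigma))$.
\end{theo}
\begin{proof}
The first claim follows from \eqref{c1}.

For the second, let $C^\sigma\subset F$ be the preimage of $\fC^\sigma$. Closures commute with flat pullback, so $[C^\sigma]$ is the fiber over $\infty$ of the cycle $\sum m_V[M_V]$, where $M_V\subset F\times\PP^1$ is the closure of the family $V+\lambda t$. Let $M'_V\subset K_V^\perp\times\PP^1$ be the closure of the family $K_V+\lambda t$. The morphism $M'_V\to M_V$ is projective and birational.

Under the smooth projection $r:K_V^\perp\to F_V$, the translate $K_V+\lambda t$ is the preimage of the graph of $\lambda t_V$. So the fiber of $M'_V$ over $\infty$ is $r^{-1}(C_{Z_V/T_V})$, where $Z_V=t_V^{-1}(0)$. At a point of $Z_V$ we have $t\in K_V$, so $\rho(Z_V)\subset Z$. We conclude that
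$$[C^\sigma]=\sum_V m_V\,\rho_*\,r^*[C_{Z_V/T_V}]$$
as cycles on $Q|_Z$. By Lemmas \ref{bc} and \ref{reduce},
$$\gys{F}[C^\sigma]=\sum_V m_V\,\rho_*\,\gys{F_V}[C_{Z_V/T_V}].$$
The left side is \eqref{defloc}, and the right side is \eqref{c4} by \eqref{c2}.
\end{proof}

\end{document}
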